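\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\pr{\operatorname{pr}}
\def\im{\operatorname{im}}
\def\area{\operatorname{area}}
\def\GL{\operatorname{GL}}
\def\Gr{\operatorname{Gr}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\EH{\operatorname{EH}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Linked Grassmannians and limit linear series beyond two components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman proved that on a general curve of compact type with at most two
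components, his space of limit linear series has the expected dimension. We
determine exactly how far this extends to more components when all
multidegrees are retained. It holds for three components, in every rank and
with arbitrary imposed ramification. It also holds for pencils on four
components, and for series of dimension zero. In all other cases it fails once
the degree is large. Purity can already fail for three components. The proof
combines a dimension formula for the rank strata of a planar linked
Grassmannian with a Brill--Noether theorem for the relative position of two
vanishing flags.
\end{abstract}
\maketitle

\section{Introduction}

A limit linear series in the sense of Eisenbud and Harris \cite{EH} consists
of one linear series on each component of a curve of compact type. For curves
with two components, Osserman \cite{O1} obtained a proper moduli space in
families by recording a space of sections in every multidegree. His space maps
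onto that of Eisenbud and Harris, and the fibers over crude series can be
large. The main theorem of \cite{O2} says that on a general curve in
characteristic $0$ it is nonetheless pure of the expected dimension. Liu
\cite{Liu} later showed that the exact series are dense in it.

The construction was extended to all curves of compact type in \cite{O3}. The
objects which retain every multidegree are called there linked linear series
of type II, and they are the ones used in \cite{OT} and \cite{LOTZ}. We call
them simply \emph{linked linear series}, and write $G^r_d(X)$ for their moduli
space. New behavior appears as soon as there are three components: Mu\~noz
\cite{Mu1,Mu2} found that a refined series can have more than one extension,
and that an exact series need not split into pieces of rank one. The underlying
linked Grassmannians are understood in rank one \cite{HL,ESV}, and for special
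configurations in which such splittings exist \cite{HZ}. To our knowledge, the
dimension of $G^r_d(X)$ has not been determined for $r>0$ and more than two
components. We prove the following.

\begin{thm}\label{main}
Let $X$ be a general curve of compact type, of genus $g$ and with $n$
components, over an algebraically closed field of characteristic $0$. Fix $r$
and $d$, and prescribe ramification sequences $\alpha^i$ at general marked
points $P_i$. Assume that
\begin{equation}\label{range}
n\leq 3,\qquad\text{or}\qquad r=0,\qquad\text{or}\qquad (n,r)=(4,1).
\end{equation}
Then $G^r_d(X)$ is proper and surjects onto the Eisenbud--Harris space. If it
is non-empty, its dimension is exactly
$\rho=(r+1)(d-r)-rg-\sum_{i,j}\alpha^i_j$.

If $n\leq3$, the open locus of exact series is pure of dimension $\rho$. If in
addition no ramification is prescribed, $G^r_d(X)$ is non-empty for
$\rho\geq0$ and connected for $\rho>0$.
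\end{thm}

The dual graph, the genera of the components and the distribution of the
marked points are arbitrary; generality refers to the pointed components. Our
second theorem shows that \eqref{range} is the whole range, and that purity
cannot be asserted for the entire space.

\begin{thm}\label{sharp}
Fix the dual graph, the genera, $r$ and the ramification sequences, and let
$d$ be sufficiently large.
\begin{itemize}
\item[(i)] If \eqref{range} fails, then $\dim G^r_d(X)>\rho$ for every $X$.
\item[(ii)] If $n=3$, $r\geq3$ and $X$ is general, then $G^r_d(X)$ has an
irreducible component of dimension at most $\rho-\lfloor(r+1)/4\rfloor^2$.
\end{itemize}
\end{thm}

Thus the dimension statement of \cite{O2} holds for all $r$ and $d$ precisely
when $n\leq3$, and its purity statement precisely when $n\leq2$. We do not
settle purity in the remaining cases of small $r$, nor connectedness for
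$n\geq4$.

We recall the definitions in \S\ref{s-review}. In \S\ref{s-back} we attach to
a point of the three-component linked Grassmannian a family of polygons in a
triangle. For exact points they pave the triangle, as in Lafforgue's work on
glued graphs \cite{Laf}, but in general they leave gaps. We show in
\S\ref{s-dim} that the gaps lower the dimension by a sum of squares. The
resulting bound on fibers involves the relative position of two flags on the
middle component, and \S\ref{s-flags} proves the Brill--Noether theorem needed
to control it. Theorems \ref{main} and \ref{sharp} are deduced in
\S\ref{s-apps} and \S\ref{s-sharp}.

\section{Review of linked linear series}\label{s-review}

Throughout, $k$ is algebraically closed of characteristic $0$, moduli spaces
carry their reduced structure, and $m=r+1$.

Let $E=E_1\oplus\dots\oplus E_n$ be a vector space. For
$S\subset\{1,\dots,n\}$, let $\pr_S$ be the projection onto
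$E_S=\bigoplus_{v\in S}E_v$, and let $e_S\in\ZZ^n$ be the indicator vector. We
abbreviate $E_{\{u,v\}}$ to $E_{uv}$, and so on. For $w\leq w'$ in $\ZZ^n$,
put $\pr_{w,w'}=\pr_S$ with $S=\{v:w_v=w'_v\}$. These maps compose in the
evident way. Set $\Lambda=\ZZ^n/\ZZ\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

\begin{defn}
A {\bf linked system} on a subset $\Omega\subset\Lambda$, by default
$\Lambda$ itself, is a family of $m$-dimensional subspaces $V_w\subset E$,
$w\in\Omega$, such that $\pr_{w,w'}V_w\subset V_{w'}$ whenever $w\leq w'$
represent points of $\Omega$. It is {\bf exact} if
$\pr_{S^c}V_w=V_{w+e_S}\cap E_{S^c}$ for all $w$ and $S$. It is
{\bf $M$-bounded} if $\pr_uV_w=0$ whenever $w_u>M+\min_vw_v$.
\end{defn}

In an $M$-bounded system, $V_w$ does not change if the coordinates of $w$ are
truncated at $M+1+\min_vw_v$. These systems therefore form a closed subset of
a finite product of Grassmannians, and exactness is an open condition on it.
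For non-empty $S$, the spaces
$$V^S_w=V_{w+Ne_{S^c}}\qquad(N\gg0)$$
depend only on $(w_v)_{v\in S}$. They form an $M$-bounded system $V^S$ in
$E_S$, and $\pr_SV_w\subset V^S_w$.

\begin{sit}
We fix $M$ and take $\dim E_v=m$ for all $v$. The {\bf linked Grassmannian}
$LG$ is the projective variety of $M$-bounded systems in $E$. The group
$H=\prod_v\GL(E_v)$ acts on it.
\end{sit}

Now let $X$ be of compact type, with components $Z_v$ and nodes $Q_{uv}$. A
line bundle $L$ of a fixed multidegree, of total degree $d$, has twists $L_w$
by $\sum w_vZ_v$, one in each multidegree of total degree $d$. Let $w^v$ be
the twist of degree $d$ on $Z_v$ and $0$ on the other components, and put
$L^v=L_{w^v}|_{Z_v}$. For adjacent $u,v$, let $i_{vu}(w)$ be the degree of
$L_w$ on the side of $Q_{uv}$ containing $Z_u$. Then
$$i_{vu}(w)+i_{uv}(w)=d,\qquad i_{vu}(w)=i_{vu}(0)+w_v-w_u.$$
Choose local parameters and trivializations at the nodes, and let $j^i_{vu}$
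denote the $i$th Laurent coefficient at $Q_{uv}$ of a rational section of
$L^v$. For suitable choices, a section of $L_w$ is a tuple $(s_v)$ of rational
sections of the $L^v$, regular away from the nodes, such that
\begin{equation}\label{glue}
\operatorname{ord}s_v\geq i,\qquad\operatorname{ord}s_u\geq d-i,\qquad
j^i_{vu}(s_v)=j^{d-i}_{uv}(s_u)
\end{equation}
at each $Q_{uv}$, where $i=i_{vu}(w)$; and the twisting maps are the
$\pr_{w,w'}$. A {\bf linked linear series} is a choice of $L$ and of a linked
system $V_w\subset H^0(X,L_w)$.

Since $\pr_v$ is injective on $H^0(X,L_{w^v})$, such a series has
\emph{aspects} $V^v=\pr_vV_{w^v}\subset H^0(L^v)$ of dimension $m$.
Ramification is imposed on the aspects. We obtain a map
$$\pi:G^r_d(X)\to\cA=\prod_vG^r_d(Z_v),$$
where the notation includes the ramification conditions at the $P_i$.

\begin{lem}\label{equations}
Let $M$ be large. Locally on $\cA$, after choosing frames $E_v\cong V^v$, the
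space $G^r_d(X)$ is the closed subset of $\cA\times LG$ defined by
\begin{equation}\label{eqs}
j^i_{vu}\pr_v=j^{d-i}_{uv}\pr_u\quad\text{on }W_i,\qquad0\leq i\leq d,
\end{equation}
for each node $Q_{uv}$. Here $W_i=V^{uv}_w$ for any $w$ with $i_{vu}(w)=i$. In
particular, $G^r_d(X)$ is proper.
\end{lem}

\begin{proof}
Given a linked linear series, and given $w$ and $v$, normalize so that
$w_v=w^v_v$ and put $w'=\max(w,w^v+e_{\{v\}^c})$. Then $V_{w'}$ contains
$V^v$, so equals it. Linking $V_w$ to $V_{w'}$ shows that
$\pr_vV_w\subset V^v$, and that $\pr_uV_w=0$ if $w_u>w^v_u$. So the system
lies in $\bigoplus V^v$ and is uniformly bounded.

A bounded system in $\bigoplus V^v$ consists of sections of the $L_w$ if and
only if every $W_i$ satisfies \eqref{glue}. As $\pr_vW_i\subset W_{i'}$ for
$i'<i$, the equations \eqref{eqs} force $j^{i'}_{vu}$ to vanish on
$\pr_vW_i$, and likewise for $u$. They therefore imply all of \eqref{glue}.
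\end{proof}

The Eisenbud--Harris space $G^{r,\EH}_d(X)\subset\cA$ is defined by the
inequalities $a_j+a'_{r-j}\geq d$ on the two vanishing sequences at each node.
A point is \emph{refined} if all of them are equalities. We will use the
following known facts.

\begin{thm}\label{known}
\begin{itemize}
\item[(i)] On a smooth pointed curve, every component of $G^r_d$ has dimension
at least $\rho$, with equality on a general pointed curve
\cite[Thm.~4.5]{EH}. Consequently, for general $X$ the space
$G^{r,\EH}_d(X)$ is pure of dimension $\rho$ and its refined points are dense.
\item[(ii)] For a regular one-parameter smoothing of $X$, there is a proper
family with generic fiber the usual $G^r_d$ and special fiber supported on
$G^{r,\EH}_d(X)$ \cite{O3}. Without imposed ramification, it is flat if the
special fiber has dimension $\rho$ \cite[Thm.~3.1]{MO}.
\item[(iii)] On a smooth curve without imposed ramification, $G^r_d$ is
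non-empty for $\rho\geq0$ and connected for $\rho>0$; see \cite{FL}.
\end{itemize}
\end{thm}

Since $LG$ contains a degeneration of $\Gr(m,E)$, we are led to ask:

\begin{ques}
When is $\dim LG\leq(n-1)m^2$?
\end{ques}

\section{Notation and background lemmas}\label{s-back}

In this section $n=3$, and $(u,v,x)$ is an ordering of $\{1,2,3\}$. The
triangles $\{w,w+e_u,w+e_u+e_v\}$ form an equilateral triangulation of the
plane $\Lambda\otimes\mathbb R$. Shrink each triangle slightly toward its
center. Call its sides \emph{dashed} and its vertices \emph{corners}, and write
$(w;u,v,x)$ for the corner near $w$ of the triangle above. Join two corners
near the same $w$ by a \emph{solid} side if their triangles were adjacent. This
tiles the plane by the shrunken triangles, a rectangle for each edge
$(w,w+e_x)$, and a hexagon for each $w$.

\begin{notn}\label{data}
A point of $LG$ places the following data on the cells of the tiling.

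The hexagon at $w$ carries $V_w$. The corner $(w;u,v,x)$ carries the graded
space
$$(V_w\cap E_u)\oplus\pr_v(V_w\cap E_{uv})\oplus\pr_xV_w.$$
Its dimension vector $p$ lies in
$\Delta=\{p\in\mathbb R^3_{\geq0}:\sum p_v=m\}$.

The rectangle of the edge $(w,w'=w+e_x)$ carries the inclusions
$$W=\pr_{uv}V_w\subset W'=V_{w'}\cap E_{uv},\qquad
U'=\pr_xV_{w'}\subset U=V_w\cap E_x.$$
We call the edge \emph{exact} if $W=W'$, or equivalently $U=U'$.

The two solid sides of this rectangle carry $W\oplus U$ and $W'\oplus U'$. The
ends of the first carry $(W\cap E_u)\oplus\pr_vW\oplus U$ and
$\pr_uW\oplus(W\cap E_v)\oplus U$. Given these, $W$ amounts to an isomorphism
$$\pr_uW/(W\cap E_u)\cong\pr_vW/(W\cap E_v),$$
whose rank is the \emph{length} of the side. The same holds for $W'$.

A dashed side or a triangle carries the graded spaces at its corners. They are
nested: along a dashed side in the direction $e_x$, the part in $E_x$ shrinks
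and the other two parts grow.
\end{notn}

The function $p$ on corners is the \emph{type} of the point. There are
finitely many types, and they divide $LG$ into locally closed strata $LG_p$.
Fix a type which occurs. For a cell $c$, let $Y_c$ be the variety of all data
of the shape just described, with the stated inclusions, and with dimension
vectors $p$ at the corners of $c$. For a union $K$ of cells, let $Y_K$ be the
set of compatible collections of such data. For the whole plane this is $LG_p$.

\begin{notn}
Put $f(a)=a(m-a)$ and
$$\Phi(K)=\tfrac12\sum_v\bigl(f(\min\nolimits_Kp_v)+f(\max\nolimits_Kp_v)\bigr).$$
A solid side of length $\ell$ has weight $\lambda=m\ell$. A dashed side from
$p$ to $q$ has weight $\lambda=\frac12\sum_vf(|p_v-q_v|)$. We extend $\lambda$
additively. For a face $c$, let $\area(c)$ be the area of the polygon spanned
by the values of $p$ on $c$, normalized so that $\Delta$ has area $m^2$.

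For a triangle $c$, let $\delta_{uv}\geq0$ be the increase of $p_v$ along its
side in the direction $e_u$. Since
$\delta_{uv}+\delta_{ux}=\delta_{vu}+\delta_{xu}$, we may define
$$\kappa_c=\delta_{12}-\delta_{21}=\delta_{23}-\delta_{32}
=\delta_{31}-\delta_{13}.$$
For other faces put $\kappa_c=0$. A triangle with an exact edge has
$\kappa_c=0$.
\end{notn}

We repeatedly use that the flags of dimensions $a_0\leq\dots\leq a_s$ in $k^m$
form a variety of dimension
$\frac12\bigl(f(a_0)+f(a_s)+\sum_if(a_{i+1}-a_i)\bigr)$.

\begin{lem}\label{path}
Let $\gamma$ be a path of sides along which each $p_v$ is monotone. Then
$Y_\gamma$ is a single $H$-orbit, of dimension $\Phi(\gamma)+\lambda(\gamma)$.
\end{lem}

\begin{proof}
A point of $Y_\gamma$ is a flag in each $E_v$, together with an isomorphism
between two graded pieces for each solid side. No piece occurs twice, so $H$
acts transitively. The dimension follows from $f(\ell)+\ell^2=m\ell$.
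\end{proof}

\begin{rem}\label{two}
A bounded system with two summands is exactly the datum on a monotone path from
$(m,0)$ to $(0,m)$. Each $V_w$ gives a solid side, and consecutive ones are
joined by dashed sides. Let $\epsilon$ be the sum of $\ell^2$ over the dashed
sides, where $(-\ell,\ell)$ is the increment. The systems of a given type then
form one orbit, of dimension $m^2-\epsilon$. We write $\epsilon_{uv}$ for this
invariant of $V^{uv}$.
\end{rem}

\begin{lem}\label{face}
For every face $c$, the variety $Y_c$ is irreducible of dimension
$$\Phi(c)+\tfrac12\lambda(\partial c)+\tfrac12\area(c)-\tfrac12\kappa_c^2.$$
\end{lem}

\begin{proof}
\emph{Hexagons.} The extreme values of $p_v$ are the dimensions of
$V_w\cap E_v$ and $\pr_vV_w$. Let $n_v$ be their difference, and put
$N=\sum n_v$ and $m'=m-\sum\dim(V_w\cap E_v)$. Once these six spaces are
chosen, $V_w$ ranges over an open subset of $\Gr(m',N)$. Hence
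$$\dim Y_c=\Phi(c)+\tfrac12\sum f(n_v)+m'(N-m').$$
The polygon is a triangle of side $m'$ with corners of sides $m'-n_v$ removed.
Thus $\lambda(\partial c)=mN$ and $\area(c)=2m'(N-m')-\sum n_v^2$, which gives
the formula.

\emph{Rectangles.} Let $\ell,\ell'$ be the lengths of the solid sides, and
$h=\dim W'/W$. Let $\alpha_0$ be the codimension of $W\cap E_u$ in
$W'\cap E_u$, and $\alpha_1$ that of $\pr_uW$ in $\pr_uW'$. Define
$\beta_0,\beta_1$ likewise using $v$. The dashed sides have increments
$(\alpha_0,\beta_1,-h)$ and $(\alpha_1,\beta_0,-h)$, and the area is
$h(\ell+\ell')$.

Choose $U'\subset U$, the flag $W\cap E_u\subset W'\cap E_u\subset\pr_uW'$ and
its analogue in $E_v$, and then $W'$. The space $W$ then ranges over an open
subset of $\Gr(\ell,\ell+h)$, so
$$\dim Y_c=\Phi(c)+\tfrac12\bigl(f(h)+f(\alpha_0)+f(\beta_0)\bigr)+m\ell'+h\ell.$$
Using instead $W\cap E_u\subset\pr_uW\subset\pr_uW'$, and choosing $W$ before
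$W'$, we get
$$\dim Y_c=\Phi(c)+\tfrac12\bigl(f(h)+f(\alpha_1)+f(\beta_1)\bigr)+m\ell+h\ell'.$$
The average of these expressions is the formula.

\emph{Triangles.} Here $Y_c$ is a product of flag varieties, of dimension
$\Phi(c)+\frac12\sum_{u\neq v}f(\delta_{uv})$. Since $f(a)+f(b)-f(a+b)=2ab$,
this equals $\Phi(c)+\frac12\lambda(\partial c)+\frac12\sigma$, where
$$\sigma=\delta_{21}\delta_{31}+\delta_{12}\delta_{32}+\delta_{13}\delta_{23}.$$
The area is the determinant
$(\delta_{21}+\delta_{31})(\delta_{12}+\delta_{32})-\delta_{12}\delta_{21}$.
Put $(a,b,e)=(\delta_{21},\delta_{32},\delta_{13})$, so that
$(\delta_{12},\delta_{23},\delta_{31})=(a+\kappa_c,b+\kappa_c,e+\kappa_c)$.
Expanding gives $\sigma=ab+be+ea+\kappa_c(a+b+e)$ and
$\area(c)=\sigma+\kappa_c^2$.
\end{proof}

\section{Dimensions of linked Grassmannians}\label{s-dim}

We assemble the faces by the following principle. If two equidimensional
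$H$-varieties $Y,Y'$ map equivariantly to an orbit $O$, then $Y\times_OY'$ is
equidimensional of dimension $\dim Y+\dim Y'-\dim O$.

\begin{thm}\label{strata}
For $n=3$, every non-empty stratum $LG_p$ is pure of dimension
$$2m^2-\tfrac12\sum_c\kappa_c^2
-\tfrac12(\epsilon_{12}+\epsilon_{13}+\epsilon_{23}).$$
In particular $\dim LG\leq2m^2$, and the exact strata have dimension $2m^2$.
\end{thm}

\begin{proof}
Cut the tiling into rows parallel to $e_3$. One kind of row consists of the
hexagons at $w+\ZZ e_3$ and the rectangles joining them. The other consists of
the triangles and rectangles between two rows of the first kind. Consecutive
faces of a row share a side, which we call a rung. Consecutive rows share a
path along which, in the direction $e_3$, the functions $p_1,p_2$ are
non-decreasing and $p_3$ is non-increasing. Indeed, up to exchanging $1$ and
$2$, the path repeats the pattern
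$$(w;1,2,3),\quad(w;1,3,2),\quad(w;3,1,2),\quad(w+e_3;1,2,3).$$
So Lemma \ref{path} applies to these paths, as well as to the rungs.

Let $R$ be the row between the paths $\gamma$ and $\gamma'$. Far along $R$ in
the direction $-e_3$ we have $V_w=E_3$, and far in the direction $e_3$ we have
$V_w=V^{12}_w$. We may therefore cut $R$ off at two rungs without changing
$Y_R$. The first has weight $0$; call the last $h_R$. We glue the faces of $R$
along the rungs. On each face, the minima of $p_1,p_2$ and the maximum of $p_3$
are attained on the earlier rung, and the opposite extremes on the later rung.
Hence the terms $\Phi$ in Lemmas \ref{path} and \ref{face} telescope to
$\Phi(R)$. If $\gamma,\gamma'$ end at $(a,m-a,0)$ and $(a',m-a',0)$, then
$$\Phi(R)=\tfrac12\bigl(f(a)+f(a')\bigr)
=\tfrac12\bigl(\Phi(\gamma)+\Phi(\gamma')\bigr).$$
The weights of the inner rungs cancel, and we obtain
\begin{equation}\label{row}
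\dim Y_R=\tfrac12\Bigl(\dim Y_\gamma+\dim Y_{\gamma'}+\lambda(h_R)
+\sum_{c\subset R}\bigl(\area(c)-\kappa_c^2\bigr)\Bigr).
\end{equation}

A path far to one side carries precisely the system $V^{13}$, and a path far to
the other side carries $V^{23}$. Each determines everything beyond it. So
$LG_p$ is the fiber product of the finitely many $Y_R$ between these two paths,
over the intermediate orbits $Y_\gamma$. When we sum \eqref{row}, the
intermediate paths cancel. By Remark \ref{two} the outer paths contribute
$\frac12(m^2-\epsilon_{13})$ and $\frac12(m^2-\epsilon_{23})$. The rungs $h_R$
make up the path of $V^{12}$, and contribute $\frac12(m^2-\epsilon_{12})$.

It remains to see that the areas add up to $m^2$. Regard $-p$ as a map to
$\Lambda\otimes\mathbb R$. It sends each solid side to a non-negative multiple
of itself, and each dashed side to zero or to a vector within $30^\circ$ of
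itself. So it reverses the orientation of no face. The sum of the areas is
therefore the area enclosed by the image of the boundary, and the boundary runs
once around $\partial\Delta$.
\end{proof}

\begin{thm}\label{lg}
If \eqref{range} holds, then $\dim LG\leq(n-1)m^2$.
\end{thm}

\begin{proof}
For $n\leq3$ use Remark \ref{two} and Theorem \ref{strata}.

Let $m=1$ (compare \cite{HL,ESV}). Suppose that $v$ lies in the supports of
both $V_w$ and $V_{w'}$. Normalize so that $w_v=w'_v$, and put
$w''=\min(w,w')$. One of $\pr_{w'',w}$ and $\pr_{w'',w'}$ is non-zero on
$V_{w''}$. Hence $v$ lies in the support of $V_{w''}$, and both are non-zero.
It follows that the maximal supports are disjoint, that each carries a single
line, and that every $V_w$ is a projection of one of these lines. With the
supports fixed, this leaves at most $n-1$ parameters.

Now let $(n,m)=(4,2)$. Fix all the numbers $\dim\pr_SV_w$, let $Z$ be the
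resulting stratum, and let $V\in Z$. We must show that $\dim Z\leq12$.

\emph{Step 1: a tangent space bound.} Each $V_w$ projects injectively to some
$E_T$ with $|T|=2$. It is then determined by the two spaces $\pr_SV_w=V^S_w$
with $S\supset T$ and $|S|=3$. So $Z$ injects into the product $Y$ of the
strata of the four systems $V^S$. By Theorem \ref{strata},
$\dim Y\leq32-\sum_{u<v}\epsilon_{uv}$.

The stabilizer $H_{uv}\subset H$ of $V^{uv}$ has codimension
$4-\epsilon_{uv}$. Let $H^4$ act on $Y$ factor by factor. The fiber of
$H^4\times Z\to Y$ over $V$ injects into the set of $(g_S)$ with
$g_Sg_{S'}^{-1}\in H_{S\cap S'}$. The tangent space of this set at the identity
lies in the kernel of the difference map
$\mathfrak h^4\to\bigoplus_{u<v}\mathfrak h/\mathfrak h_{uv}$. If $\Xi$ is the
dual of its cokernel, comparing dimensions gives
$$\dim_VZ\leq\dim Y-\sum_{u<v}(4-\epsilon_{uv})+\dim\Xi\leq8+\dim\Xi.$$
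An element of $\Xi$ is a family $\xi_{uv}=-\xi_{vu}\in\mathfrak h_{uv}^\perp$
with $\xi_{uv}+\xi_{vx}+\xi_{xu}=0$. By the trace pairing,
$\mathfrak h_{uv}^\perp\subset\End(E_u)\oplus\End(E_v)$, and the relations say
that $\xi_{uv}=(\xi_u,-\xi_v)$ for a single tuple of $\xi_v\in\End(E_v)$. In
the terms of Lemma \ref{path}, $\xi_u$ and $\xi_v$ preserve the flags of
$V^{uv}$, agree on the graded pieces of each solid side, and vanish on those of
each dashed side. So all the $\xi_v$ have the same characteristic polynomial.

\emph{Step 2: bounding $\Xi$.} Call the pair $uv$ \emph{split} if the path of
$V^{uv}$ has a corner at $(1,1)$. If it is not split, $\xi_u$ and $\xi_v$
determine each other. Hence $\dim\Xi\leq4$ if no pair is split. A split pair
gives invariant lines in $E_u$ and $E_v$, and the eigenvalue on each line equals
the eigenvalue on the quotient by the other. The eigenvalues at one split pair
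define a linear map $\chi:\Xi\to k^2$ whose kernel consists of nilpotent
tuples.

A linear space of nilpotent $2\times2$ matrices has dimension at most one. So
if $J$ is a minimal set of indices to which $\ker\chi$ projects injectively,
then $\dim\ker\chi=|J|$. By minimality, all pairs in $J$ are split. For
$v\in J$ there is only one invariant line $\ell_v\subset E_v$. If $|J|\geq3$,
comparing three indices shows that the two eigenvalues coincide, so $\chi$ has
rank at most one. Thus $\dim\Xi\leq4$ unless $|J|=4$ and $\chi\neq0$. In that
case no $V^{uv}$ has a dashed side with non-zero increment, and we call $V$
\emph{special}. It suffices to show that the special systems form a set of
dimension at most $12$.

\emph{Step 3: special systems.} Choose bases $x_v,y_v$ of $E_v$ with
$x_v\in\ell_v$. For $u\neq v$ there are $c_{uv}\in\ZZ$ and $\mu_{vu}\in k^*$
such that $V^{uv}_w=\langle x_v,y_v+\mu_{vu}x_u\rangle$ when
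$w_u-w_v=c_{uv}$. Put $c_{vv}=0$ and $c^v=(c_{uv})_u$. Projecting to the
$E_{uv}$ shows that
$$V_{c^v}=\langle x_v,s_v\rangle,\qquad s_v=y_v+\sum_{u\neq v}\mu_{vu}x_u.$$
By linking, $V_w$ contains the non-zero vector $s_v(w)$ formed from the terms
of $s_v$ whose index $u$ minimizes $w_u-c_{uv}$. The four vectors $s_v(w)$ are
not all proportional, since $s_v$ omits $x_v$ and only $s_v$ involves $y_v$. So
they span $V_w$. Given the $c_{uv}$, the system is therefore determined by the
four lines $\ell_v$ and the matrix $\mu$.

For $u\neq v$, the vector $s_u(c^v)$ must be a multiple of $x_v$. This gives
\begin{equation}\label{strict}
c_{au}<c_{av}+c_{vu}\qquad(v\neq a,u).
\end{equation}
Take $w$ with $w_4\gg0$, $w_2-c_{21}=w_3-c_{31}$ and $w_1-c_{12}=w_3-c_{32}$.
By \eqref{strict}, $V_w$ is spanned by $\mu_{12}x_2+\mu_{13}x_3$ and
$\mu_{21}x_1+\mu_{23}x_3$. This forces $s_3(w)=\mu_{31}x_1+\mu_{32}x_2$, and
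$$\mu_{12}\mu_{23}\mu_{31}+\mu_{21}\mu_{32}\mu_{13}=0.$$
The same holds for every triple. So rescaling the rows of $\mu$ makes it a
skew-symmetric matrix $(q_{vu})$, and $\mu$ lies in an irreducible variety of
dimension $9$.

Finally take $w_u=c_{u1}$ for $u\neq1$. At $w_1=0$ the vectors $s_u(w)$,
$u\neq1$, are multiples of $x_1$. Increase $w_1$ until one of them first
acquires another term. By \eqref{strict} no $y_u$ appears, so we may assume
that $s_2(w)$ involves $x_3$. All three vectors still involve $x_1$, and now
$s_1(w)=\sum\mu_{1u}x_u$. The minor of $s_1(w),s_2(w),s_3(w)$ in the columns
$x_1,x_3,x_4$ vanishes, which reads
$$q_{14}q_{23}-\theta q_{13}q_{24}+\theta'q_{12}q_{34}=0$$
for some $\theta,\theta'\in\{0,1\}$. This is a further non-trivial equation, so
there are at most $4+8$ parameters.
\end{proof}

\section{Vanishing flags on a general curve}\label{s-flags}

\begin{defn}
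Let $V$ be a linear series of degree $d$ and dimension $r$ on a smooth curve,
and let $Q_1,\dots,Q_s$ be distinct points. The first $d+1$ Taylor coefficients
at these points give $s$ injections $k^m\cong V\to k^{d+1}$. The
{\bf position} of $V$ is the orbit of this tuple under $\GL_m$ and $s$ copies
of the lower triangular group.
\end{defn}

Thus a position records the vanishing sequences, and the $\GL(V)$-orbit of the
$s$ complete flags in $V$ defined by order of vanishing. Its codimension in
$\Hom(k^m,k^{d+1})^s$ is the total ramification at the $Q_j$, plus the
codimension of that orbit of flags. There are finitely many positions in each
case of the next theorem.

\begin{thm}\label{bn}
Suppose that $s\leq2$, or $m=1$, or $(s,m)=(3,2)$. On a general smooth curve
with general points $P_i$ and $Q_j$, the linear series with ramification at
least $\alpha^i$ at the $P_i$, and with a given position of codimension $c$ at
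the $Q_j$, form a set of dimension at most $\rho-c$.
\end{thm}

The main case is $s=2$. If there are no points $P_i$, it follows from
Pflueger's versality theorem \cite{Pf}. To allow them, we argue over the real
numbers on $\PP^1$.

Let $\cP=\CC[z]_{\leq d}$. For $t\in\PP^1$, let $B_t\subset\GL(\cP)$ be the
stabilizer of the vanishing flag at $t$, and let
$\mathfrak n_t=\mathfrak b_t^\perp$ be its nilradical. Let
$\Pi\subset\Gr(m,\cP)$ be a non-empty stratum of subspaces with a given
position at $(0,\infty)$. Its closure is an interval positroid variety in the
sense of \cite{Kn}.

Positions are the orbits of $B_0\times B_\infty\times\GL_m$ on pairs of
injections $\CC^m\to\cP$. The diagonal is transverse to these orbits, because
$\mathfrak b_0+\mathfrak b_\infty=\End(\cP)$. Hence $\Pi$ is smooth, its
codimension is that of the position, and $\overline\Pi\smallsetminus\Pi$ lies
in strata of smaller dimension. Moreover, every conormal vector to $\Pi$ in
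$T_V^*\Gr=\Hom(\cP/V,V)$ has the form $\phi_0+\phi_\infty$, where
$\phi_0\in\mathfrak n_0$ and $\phi_\infty\in\mathfrak n_\infty$ have image in
$V$.

\begin{lem}\label{real}
If $V\in\Pi$ is real and $0<t_1<\dots<t_q<\infty$, then $\Pi$ and the Schubert
cells $B_{t_i}V$ meet transversally at $V$.
\end{lem}

\begin{proof}
Consider a relation $\phi_0+\phi_1+\dots+\phi_q+\phi_\infty=0$ among conormal
vectors. All terms have image in $V$, and for $1\leq i\leq q$ the term $\phi_i$
lies in $\mathfrak n_{t_i}$ and kills $V$. We must show that all terms vanish,
and we may assume that they are real. For $t\geq0$, let $K_{ab}(t)$ be the
matrix of
$$K(t)=\phi_0+\sum_{t_i<t}\phi_i$$
in the moving basis $(z-t)^a/a!$, $0\leq a\leq d$. In this basis
$\mathfrak n_t$ is strictly lower triangular and $\mathfrak n_\infty$ is
strictly upper triangular. So $K_{ab}$ is continuous for $a\leq b$. Away from
the $t_i$ we have
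\begin{equation}\label{ode}
K_{ab}'=K_{a+1,b}-K_{a,b-1},
\end{equation}
where entries out of range are zero. Define
$$\cE(t)=\sum_{0\leq b\leq a<d}K_{ab}K_{b,a+1}.$$
This vanishes at $t=0$, where $K\in\mathfrak n_0$, and for $t>t_q$, where
$K=-\phi_\infty$. Its jump at $t_i$ is $\sum_a(\phi_iK)_{a,a+1}$, which is zero
because $\phi_i$ kills the image of $K$. So $\cE$ is continuous.

Put $S_a=\sum_{b\leq a}K_{ab}K_{ba}$. By \eqref{ode}, the terms of $\cE$ with
a fixed $a$ have derivative
$S_{a+1}-S_a-K_{a+1,a+1}^2+K_{aa}K_{a+1,a+1}$. Summing,
$$\cE'=(K^2)_{dd}-\sum_{a=0}^dK_{aa}^2+\sum_{a=0}^{d-1}K_{aa}K_{a+1,a+1}.$$
On $V$ we have $K=-\phi_\infty$. Thus $K^2=-\phi_\infty K$ has image in degree
less than $d$, and $(K^2)_{dd}=0$. What remains is negative definite in the
$K_{aa}$. Since $\cE$ begins and ends at zero, all $K_{aa}$ vanish identically.

By \eqref{ode} and induction on $b-a$, each $K_{ab}$ with $a<b$ is constant,
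and it is zero at $t=0$. So $K(t)\in\mathfrak n_t$ for all $t$. On an interval
where the operator $K$ is constant, every polynomial in its image therefore
vanishes throughout the interval. Hence $K=0$.
\end{proof}

The order of the Wronskian of $V$ at $t$ is the codimension of $B_tV$. To pass
from real to complex subspaces we use Sottile's degeneration method \cite{So}.
Without the condition on relative position, the reality statement in the next
proof is the theorem of Mukhin, Tarasov and Varchenko \cite{MTV}.

\begin{lem}\label{roots}
For every $V\in\overline\Pi$, the Wronskian of $V$ has at most $D=\dim\Pi$
zeros in $(0,\infty)$, counted with multiplicity.
\end{lem}

\begin{proof}
For real $V$, apply Lemma \ref{real} to the stratum containing $V$. It
therefore suffices to show that every $V\in\overline\Pi$ with at least $D$
positive zeros is real.

For $t\in(0,\infty)^D$, let $A(t)$ be the linear subspace of codimension $D$ in
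Pl\"ucker space on which $\prod(z-t_i)$ divides the Wronskian. By the real
case, a real point $V$ of $\overline\Pi\cap A(t)$ lies in $\Pi$ and has no
further positive zeros. Near $V$, the set $\Gr\cap A(t)$ is then the
intersection of the cells $B_{t_i}V$. By Lemma \ref{real}, $V$ is an isolated
point of $\overline\Pi\cap A(t)$, and a transverse one if the $t_i$ are
distinct. By compactness, the number of real points is constant on the region
$t_1<\dots<t_D$.

We claim that this number is at least $\deg\overline\Pi$. We use standard facts
on Schubert and Richardson varieties \cite{Br}. Let $C$ be the
$B_\infty$-cell of the Grassmannian containing $\Pi$. Filtering by degree
identifies $C$ with a $B_\infty$-cell in the variety of flags
$V_1\subset\dots\subset V_m\subset\cP$. The strata in $C$ are its intersections
with the $B_0$-cells there, which are transverse and irreducible. In
particular the claim holds for $D=0$, and we proceed by induction.

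Let $\Sigma$ be the closure of the $B_0$-cell giving $\Pi$. Let $\theta$ be the
Pl\"ucker coordinate of $V_m$ indexed by the vanishing sequence of $\Pi$ at
$0$. The variety $\Sigma$ is normal, and by Chevalley's formula the divisor of
$\theta$ on it is a sum of distinct Schubert divisors. Let $\Pi'$ run over the
non-empty strata in $C$ corresponding to these. Restrict to the Richardson
variety $\Sigma\cap\overline C$, which maps onto $\overline\Pi$ and is an
isomorphism over $C$. We find that
$\deg\overline\Pi=\sum\deg\overline{\Pi'}$, and that along each $\Pi'$ the
variety $\overline\Pi$ is smooth, with $\theta$ a local equation for $\Pi'$. By
induction, $A(t_2,\dots,t_D)$ meets each $\Pi'$ transversally in at least
$\deg\overline{\Pi'}$ real points. On $\overline\Pi$, the value of the
Wronskian at $t_1$, divided by a power of $t_1$, tends to a non-zero multiple
of $\theta$ as $t_1\to0$. So these points deform to real points of
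$\overline\Pi\cap A(t)$ for small $t_1$, proving the claim.

Now let $t$ be arbitrary, and approach it by tuples of distinct points. By the
claim, the intersection multiplicities at the isolated real points of
$\overline\Pi\cap A(t)$ add up to at least $\deg\overline\Pi$. By the refined
B\'ezout theorem \cite[Thm.~12.3]{Fu}, any other irreducible component would
make a further positive contribution to $\deg\overline\Pi$. So every point of
the intersection is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bn}]
If $s\leq1$ or $m=1$, this is Theorem \ref{known}(i).

Let $s=2$. First take $\PP^1$, with $(Q_1,Q_2)=(0,\infty)$ and the $P_i$
positive rational numbers. We may work over $\CC$. Suppose that the
ramification conditions cut out a subset of $\overline\Pi$ of dimension greater
than $D-\sum\alpha^i_j$. Ramification at a further positive point is a
hyperplane condition, and imposing enough of these contradicts Lemma
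\ref{roots}. This proves the bound in genus $0$.

In genus $g$, attach $g$ general elliptic tails to this $\PP^1$ at further
positive rational points, and smooth the resulting pointed curve. In the proper
family of Theorem \ref{known}(ii), impose the ramification conditions on the
aspect of $\PP^1$, and require its position to lie in the closure of the given
one. These conditions are closed. Stratify the special fiber by the
ramification sequences $\beta^1,\dots,\beta^g$ of this aspect at the nodes. By
the genus $0$ case, the aspect varies in dimension at most
$\rho+rg-c-\sum|\beta^j|$. The aspect on the $j$th tail has at least the
complementary ramification, so varies in dimension at most $|\beta^j|-r$. The
total is at most $\rho-c$, and semicontinuity of fiber dimension gives the
result.

Finally let $(s,m)=(3,2)$, and let $N$ be the number of points $P_i$ and $Q_j$.
We count parameters with the pointed curve varying. A base point at one of the
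$N$ points can be removed without changing the problem. Any other base point
adds one parameter and adds $2$ to $\rho$. So we may assume that the pencil is
a cover of $\PP^1$ of degree $d$. Let $e$ be its total ramification at the $N$
points, and $c'$ the codimension of its orbit of flags. Then the $Q_j$ have
$3-c'$ distinct images, and there are at most $2d+2g-2-e$ other ramification
points. By Riemann's existence theorem, such pointed covers depend on at most
$$(N-c')+(2d+2g-2-e)-3\leq(3g-3+N)+\rho-c$$
parameters, as required.
\end{proof}

\section{Applications to limit linear series}\label{s-apps}

We first transfer dimension estimates from $LG$ to $G^r_d(X)$. By Lemma
\ref{equations}, a linked linear series determines a point of $LG$ up to the
action of $H$.

\begin{lem}\label{transfer}
\begin{itemize}
\item[(i)] For any $X$, the dimension of $G^r_d(X)$ at a point lying over
$V\in LG$ is at least $\rho+\dim_VLG-(n-1)m^2$.
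\item[(ii)] Suppose that $X$ is general and \eqref{range} holds. If
$U\subset LG$ is open and $H$-stable, the series lying over $U$ form an open
set of dimension at most $\rho+\dim U-(n-1)m^2$.
\end{itemize}
\end{lem}

\begin{proof}
There are $N=(n-1)m(d+1)$ equations in \eqref{eqs}, and the Brill--Noether
numbers of the components add up to $\rho_\cA=\rho+N-(n-1)m^2$. So (i) follows
from Theorem \ref{known}(i).

For (ii), let $J$ be the $2N$-dimensional space of all tuples of linear maps
$j_{vu}:E_v\to k^{d+1}$, and let $I\subset U\times J$ be defined by
\eqref{eqs}. For a fixed point of $U$ these are $N$ independent linear
conditions, so $\dim I=\dim U+N$. Let $H'$ be the product of $H$ with a lower
triangular group for each $j_{vu}$. Let $H''\subset H'$ be the normal subgroup
in which, at each node, the $i$th diagonal entry for $j_{vu}$ equals the
$(d-i)$th for $j_{uv}$. The proof of Lemma \ref{equations} shows that $H''$
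preserves $I$.

Fix a position at the nodes for each aspect, and let $c$ be the sum of their
codimensions. This defines an $H'$-orbit of codimension $c$ in $J$. We claim
that $H''$ is transitive on it. By normality we may test this at any one point.
Root the dual graph at a vertex of largest valence. At every other vertex $u$
there are at most two flags, or else $m=1$. So we may take a point at which all
the $j_{ux}$ send one basis of $E_u$ to coordinate vectors. Modulo $H''$, an
element of $H'$ consists of diagonal matrices acting on the $j_{uv}$ with $v$
the parent of $u$. The effect of such a matrix can be undone by the diagonal
torus of $\GL(E_u)$, at the cost of diagonal matrices at the nodes beyond $u$.
Working outward from the root proves the claim.

The fibers of $I$ over this orbit are thus isomorphic, and so have dimension at
most $\dim I-(2N-c)=\dim U-N+c$. They are the parts of the fibers of $\pi$
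lying over $U$. By Theorem \ref{bn}, the corresponding subset of $\cA$ has
dimension at most $\rho_\cA-c$. Adding the two bounds gives (ii).
\end{proof}

\begin{rem}
For any curve with three components, the proof bounds the dimension of a fiber
of $\pi$ by
$$\sum_{\text{nodes}}\sum_j(a_j+a'_{r-j}-d)+c',$$
where $c'$ is the codimension of the relative position of the two flags in the
middle aspect. This extends \cite[Cor.~5.5]{O2}.
\end{rem}

We next study non-emptiness and connectedness of the fibers.

\begin{lem}\label{node}
Fix aspects $V^v,V^u$ on adjacent components. The variety of chains $(W_i)$
satisfying \eqref{eqs} is non-empty if and only if the Eisenbud--Harris
inequalities hold at $Q_{uv}$, and it is then connected.
\end{lem}

\begin{proof}
Choose bases $x_p$ of $V^v$ and $y_p$ of $V^u$, with leading coefficients $1$
and orders $a_p$ and $d-b_p$, where $a_1>\dots>a_m$ and $b_1>\dots>b_m$. The
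inequalities read $a_p\geq b_p$. The unipotent groups of the two vanishing
flags act on our projective variety, so each connected component contains a
fixed point. A fixed $W_i$ is spanned, for some $p$, by
$x_1,\dots,x_{p-1},y_{p+1},\dots,y_m$ and a line in $\langle x_p,y_p\rangle$.
So all fixed points lie in the subvariety $\prod_pF_p$, where $F_p$
parametrizes the chains of lines in $\langle x_p,y_p\rangle$ satisfying
\eqref{glue}.

If $a_p<b_p$, there is no such line for $i=a_p$, and $F_p$ is empty. If
$a_p=b_p$, then $F_p$ is a point. If $a_p>b_p$, the line is
$\langle x_p\rangle$ for $i\leq b_p$ and $\langle y_p\rangle$ for $i\geq a_p$,
and it switches once, through at most one other line. Then $F_p$ is a point or
a chain of projective lines.
\end{proof}

\begin{lem}\label{fibers}
If $n\leq3$, the fibers of $\pi$ over $G^{r,\EH}_d(X)$ are non-empty and
connected.
\end{lem}

\begin{proof}
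By Lemma \ref{node} we may take $n=3$, with $Z_2$ in the middle. It suffices to
show that the series with given chains $V^{12}$ and $V^{23}$ form a non-empty
connected set. These chains prescribe $V_w$ when $w_2-w_3<-M$ or $w_2-w_1<-M$.
We choose the other $V_w$ one at a time, in order of increasing
$2w_2-w_1-w_3$, requiring linking in both directions with the neighbors already
chosen. These neighbors are $V'=V_{w+e_1}$, $V''=V_{w+e_3}$ and
$V^0=V_{w+e_1+e_3}$. The requirements reduce to
$$\pr_{13}V^0\subset V_w\subset
K=\{s\in E:\pr_{23}s\in V',\ \pr_{12}s\in V''\}.$$
The earlier requirements give $\pr_{13}V^0\subset K$. Also $K$ is the kernel of
$$V'\oplus V''\to V^0,\qquad(s',s'')\mapsto\pr_{12}s'-\pr_{23}s'',$$
so $\dim K\geq m$. Each choice therefore ranges over a non-empty Grassmannian,
and the projective variety of choices up to any stage is connected. Every
complete sequence of choices satisfies \eqref{glue}. By Lemma \ref{equations}
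it is bounded, and so is determined at a fixed finite stage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Properness is Lemma \ref{equations}. Theorem \ref{lg} and Lemma
\ref{transfer}(ii) give $\dim G^r_d(X)\leq\rho$. By Lemma \ref{node}, the image
of $\pi$ lies in $G^{r,\EH}_d(X)$.

Given a refined point, choose bases at each node as in Lemma \ref{node}, so
that $a_p=b_p$. The maps $x_p\mapsto t^{a_p-i_{vu}(0)}y_p$ identify the spaces
$E_v\otimes k((t))$ along the dual tree, and so define an $m$-dimensional
diagonal subspace of $E\otimes k((t))$. Multiply its $v$th component by
$t^{w_v}$, and let $V_w$ be the limit at $t=0$. These limits are linked. The
space $\pr_{uv}V_w$ lies in the span of the leading terms of the vectors
$t^ix_p+t^{a_p}y_p$, where $i=i_{vu}(w)$, so it satisfies \eqref{glue}. Thus
the image of $\pi$ contains the refined points. It is closed, so by Theorem
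\ref{known}(i) it is all of $G^{r,\EH}_d(X)$. Hence the dimension is exactly
$\rho$ when the space is non-empty.

Let $n\leq3$. At an exact point, $LG$ has dimension $(n-1)m^2$ by Remark
\ref{two} and Theorem \ref{strata}. So the exact locus is pure of dimension
$\rho$ by Lemma \ref{transfer}(i). Finally, suppose that no ramification is
prescribed. Theorem \ref{known} and Zariski's connectedness principle show that
$G^{r,\EH}_d(X)$ is non-empty for $\rho\geq0$ and connected for $\rho>0$. By
Lemma \ref{fibers}, the same holds for $G^r_d(X)$.
\end{proof}

\section{Components of unexpected dimension}\label{s-sharp}

Our examples are built on small subsets of $\Lambda$ and then extended. Let
$c_{uv}\leq M$ be integers with $c_{vv}=0$ and $c_{ux}\leq c_{uv}+c_{vx}$, and
put
$$\Omega=\{w\in\Lambda:w_u-w_v\leq c_{uv}\text{ for all }u,v\}.$$
For $F=\bigoplus F_v$ with $F_v\subset E_v$, write $LG_\Omega(F)$ for the
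variety of linked systems on $\Omega$ in $F$.

\begin{lem}\label{extend}
The restriction map $LG\to LG_\Omega(E)$ is surjective. If $LG_\Omega(F)$ is
non-empty, then $\dim LG\geq\dim LG_\Omega(F)+m\dim(E/F)$.
\end{lem}

\begin{proof}
Let $V$ be a system on $\Omega$, and put $c^v=(c_{uv})_u\in\Omega$. For
$w\in\Omega$, the inequality $w\leq c^v+w_v\mathbf 1$ gives a projection
$q_{w,v}:V_w\to V_{c^v}$ which retains the $v$th component. Given linear maps
$\phi_v:V_{c^v}\to E_v$, put $\phi_w=\sum_v\phi_vq_{w,v}$. For $w\leq w'$, the
map $q_{w',v}\pr_{w,w'}$ equals $q_{w,v}$ if $w_v=w'_v$, and is zero otherwise.
So the $\phi_w$ commute with the linking maps. When they are injective, their
images form a linked system $\phi(V)$.

Taking $\phi_v=\pr_v$ returns $V$. If $V$ lies in $F$, we may add to $\pr_v$
any map to a fixed complement of $F_v$, and both $V$ and these maps can be
recovered from $\phi(V)$. This gives the inequality with $LG_\Omega(E)$ in
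place of $LG$.

The image of $LG$ is closed, so it remains to extend $\phi(V)$ when all the
$\phi_v$ are isomorphisms. For $w\in\ZZ^n$, put
$\bar w_u=\min_v(w_v+c_{uv})$. Then $\bar w\leq w$, the class of $\bar w$ is in
$\Omega$, and $w\mapsto\bar w$ preserves order. So the spaces
$\pr_{\bar w,w}\phi_{\bar w}(V_{\bar w})$ are linked and $M$-bounded. Given
$u$, an index $v$ attaining the minimum has $\bar w_v=w_v$, and $q_{\bar w,v}$
retains the $u$th component. Hence $\pr_{\bar w,w}\phi_{\bar w}$ is injective,
and these spaces have dimension $m$.
\end{proof}

The first construction below follows the pattern of the strata of the quiver
Grassmannians in \cite{CFR}.

\begin{proof}[Proof of Theorem \ref{sharp}]
For $d$ large, every $2$-bounded system underlies a linked linear series.
Indeed, take $L$ of large degree on every component. Take each $V^v$ to consist
of sections vanishing to high order at the marked points, and to order greater
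than $i_{vu}(0)+2$ at each $Q_{uv}$. If $\pr_vV_w\neq0$, then
$i_{vu}(w)\leq i_{vu}(0)+2$, so \eqref{glue} holds.

(i) By Lemma \ref{transfer}(i), it suffices to show that $\dim LG>(n-1)m^2$ for
$M=2$. Take $c_{uv}=1$ for $u\neq v$, so that $\Omega$ consists of the $e_S$.
Choose $a_v\geq0$ with sum $m$, and put $b_v=\lfloor(m-a_v)/2\rfloor$ and
$b=\sum b_v$. Let $F_v=A_v\oplus B_v$, with summands of dimensions $a_v$ and
$b_v$. Choose two general maps $\phi,\psi:A\to B$, and write $\phi_S,\psi_S$
for their blocks $A_S\to B_{S^c}$. These blocks have equal rank, so
$$V_{e_S}=A_{S^c}\oplus\ker\psi_S\oplus\im\phi_S$$
has dimension $m$. It equals $A$ when $S$ is empty or full. For $S\subset T$ we
have $\ker\psi_S\subset\ker\psi_T$ and $\pr_{T^c}\im\phi_S\subset\im\phi_T$.
All other linking maps factor through $V_0$, so this is a linked system on
$\Omega$.

The system determines the subspaces $A_v\subset F_v$, the images of the
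$\phi_{\{v\}}$, and the kernels of the $\psi_{\{v\}^c}$. These vary
independently, so
$$\dim LG_\Omega(F)\geq
\sum_v\bigl(a_vb_v+a_v(b-b_v-a_v)+b_v(m-a_v-b_v)\bigr).$$
Since $\dim F=m+b$, Lemma \ref{extend} gives
$$\dim LG-(n-1)m^2\geq\sum_v\bigl(\lfloor(m-a_v)^2/4\rfloor-a_v^2\bigr).$$
If $m=2$ and $n\geq5$, the choice $(1,1,0,\dots,0)$ makes the right side $n-4$.
If $m\geq3$ and $n\geq4$, divide $m$ as evenly as possible among four indices.
Then $\sum a_v^2\leq m^2/4+1$, and the right side is at least
$\frac5{16}m^2-\frac74>0$.

(ii) Take $c_{12}=c_{13}=2$ and the other $c_{uv}=1$ for $u\neq v$. Then
$\Omega$ consists of $0$, $e_1$ and the eight points around them, and it spans
ten triangles. First let $m=4$, and fix bases of the $E_v$. Let $F_p$ be
spanned by the first $p_v$ basis vectors of each $E_v$. For neighboring triples
$p,q$, let $F_{p,q}$ be spanned by $F_p\cap F_q$ and the sum of the two
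remaining basis vectors of $F_p+F_q$. Put $V_0=F_{211}$ and $V_{e_1}=F_{112}$,
and around the boundary put
\begin{align*}
V_{e_2}&=F_{202,301},&V_{e_2+e_3}&=F_{301,310},\\
V_{e_3}&=F_{310,220},&V_{e_1+e_3}&=F_{220,121},\\
V_{2e_1+e_3}&=F_{121,022},&V_{2e_1}&=F_{022,013},\\
V_{2e_1+e_2}&=F_{013,103},&V_{e_1+e_2}&=F_{103,202}.
\end{align*}
Every linking map in $\Omega$ is a composite of steps $w\to w+e_x$ within
$\Omega$, so we need only check the nineteen edges. On a boundary edge, the
spaces $W\oplus U$ and $W'\oplus U'$ of Notation \ref{data} both equal $F_p$,
where $p$ is the triple shared by the two ends. So the boundary edges are
linked and exact. The images of $V_0$ are $F_{011},F_{201},F_{210}$, and those
of $V_{e_1}$ are $F_{012},F_{102},F_{110}$; each lies in the required space.
The three images arriving at $0$ lie in $F_{011},F_{201},F_{200}$, and the two
arriving at $e_1$ from the boundary lie in $F_{102},F_{110}$. So the system is
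linked. The two triangles containing the edge $(0,e_1)$ have corners
$211,112,202$ and $211,112,121$. Both have $\delta_{12}=0$ and $\delta_{21}=1$,
so $\kappa=-1$.

For general $m$, put $s=\lfloor m/4\rfloor$. Take the direct sum of $s$ copies
of this system and a constant subspace of $E_1$ of dimension $m-4s$, and extend
it by Lemma \ref{extend}. Let $\mathcal U\subset LG$ be the set of systems whose
linking maps along the eight boundary edges, in both directions, have the same
ranks as in this one. The two ranks along an edge have sum at most $m$, with
equality exactly when the edge is exact. So $\mathcal U$ is open, and it is
$H$-stable.

For an edge $(w,w+e_x)$, let $\eta=\dim W-\dim U'$ be the difference of these
two ranks. Notation \ref{data} gives, for the triangle
$\{w,w+e_u,w+e_u+e_v\}$,
$$\delta_{uv}-\delta_{vu}=m-\sum_{\text{edges}}\eta.$$
Thus $\kappa=\pm(m-\sum\eta)$, with opposite signs for adjacent triangles. The
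sum of $\kappa$ over the ten triangles therefore depends only on the boundary
edges, and is constant on $\mathcal U$. The eight outer triangles have an exact
edge, so the two inner values of $\kappa$ add up to $-2s$ throughout
$\mathcal U$. By Theorem \ref{strata}, $\dim\mathcal U\leq2m^2-s^2$. By Lemma
\ref{transfer}(ii), $G^r_d(X)$ has a non-empty open subset of dimension at most
$\rho-s^2$.
\end{proof}

\end{document}
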